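\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Curves with tangents and the matching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
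A Jordan curve is MP-solvable if two nonconstant functions, analytic on its two sides and continuous up to it, are complex conjugates on the curve. Lazebnik, Paris\'e and Younsi proved that this holds whenever the tangent points of the curve have zero length. We prove that it is enough for the curve to approach its tangents slowly: at almost every tangent point and every scale $r<r_0$, the interior should differ from a half-plane by a relative area of at least $\log^{-p}(1/r)$, for some $p<2$. The exponent $2$ is sharp, and $r_0$ cannot be allowed to depend on the point. It follows that every Jordan curve becomes MP-solvable after an arbitrarily small $C^1$ perturbation. We also show that all small $C^1$ perturbations of a curve are MP-solvable if and only if its tangent points have zero length.
\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\Gamma\subset\mC$ divides the Riemann sphere into a bounded domain $\Omega$ and a domain $\Omega^*$ containing $\infty$. We write $A(\Omega)$ and $A(\Omega^*)$ for the functions analytic in these domains and continuous on their closures, those in $A(\Omega^*)$ being required to vanish at $\infty$. The following problem was posed by Ebenfelt, Khavinson and Shapiro \cite{EKS}, who arrived at it through the kernel of the double layer potential.

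\begin{problem}[Matching Problem]
For which curves $\Gamma$ can one find nonconstant $f\in A(\Omega)$ and $g\in A(\Omega^*)$ with $f=\overline g$ on $\Gamma$?
\end{problem}

As in \cite{LPY}, we call such a curve \emph{MP-solvable} and $(f,g)$ a \emph{matching pair}. The examples in \cite{EKS}, due to Melnikov, are rational lemniscates; see \cite{Laz} for recent work on the weldings of these curves. It is also shown in \cite{EKS} that noncircular ellipses are not MP-solvable, and the authors ask how much regularity a matching pair imposes on $\Gamma$.

Lazebnik, Paris\'e and Younsi answered with a geometric sufficient condition, which they deduced from theorems of Browder--Wermer \cite{BW} and Bishop--Carleson--Garnett--Jones \cite{BCGJ}. Let $T_\Gamma$ be the set of tangent points of $\Gamma$, and $\cH^1$ one-dimensional Hausdorff measure.

\begin{theorem}[{\cite[Theorem 1.3]{LPY}}]\label{thm:LPY}
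Every Jordan curve with $\cH^1(T_\Gamma)=0$ is MP-solvable.
\end{theorem}

This gives MP-solvable curves of every dimension in $[1,2]$, but it never applies to a curve having a rectifiable subarc. Our main result replaces the absence of tangents by a bound on how quickly they are approached. With $|\cdot|$ denoting area, put
$$
\alpha_\Gamma(x,r):=\inf_H\frac{|(\Omega\,\triangle\,H)\cap D(x,r)|}{r^2},
$$
where $H$ runs over the half-planes with $x\in\partial H$. At a tangent point, $\alpha_\Gamma(x,r)\to0$ as $r\to0$.

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\mC$ be a Jordan curve. Suppose that for some $r_0\in(0,1/3)$ and $\cH^1$-almost every $x\in T_\Gamma$,
\begin{equation}\label{eq:hyp}
\alpha_\Gamma(x,r)\ge\frac{(\log\log(1/r))^{60}}{\log^2(1/r)}\qquad(0<r<r_0).
\end{equation}
Then $\Gamma$ is MP-solvable.
\end{theorem}

Theorem \ref{thm:LPY} is the case in which the hypothesis is vacuous. No regularity of $\Gamma$ is assumed, and a uniform bound $\alpha_\Gamma(x,r)\ge c\log^{-p}(1/r)$ with $p<2$ is enough. The new criterion reaches curves that have a tangent at every point. For instance, the $C^1$ curve given in polar coordinates by
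\begin{equation}\label{eq:weier}
r=1+\sum_{j\ge1}j^{-3/2}\,2^{-j}\cos(2^j\theta)
\end{equation}
is MP-solvable, and so is its image under any smooth diffeomorphism of the plane (Example \ref{ex:weier}).

Our second result shows that the exponent $2$ cannot be increased and that the uniformity of $r_0$ cannot be dropped.

\begin{theorem}\label{thm:sharp}
There are Jordan curves $\Gamma_1$ and $\Gamma_2$, neither of them MP-solvable, with the following properties.
\begin{enumerate}[\normalfont(i)]
\item For some $c,r_0>0$ and $\cH^1$-almost every $x\in T_{\Gamma_1}$,
$$
\alpha_{\Gamma_1}(x,r)\ge\frac{c}{\log^2(1/r)\,(\log\log(1/r))^{3}}\qquad(0<r<r_0).
$$
\item For $\cH^1$-almost every $x\in T_{\Gamma_2}$ we have $\liminf_{r\to0}\alpha_{\Gamma_2}(x,r)\log^{3/2}(1/r)>0$.
\end{enumerate}
\end{theorem}

We do not determine the correct power of the iterated logarithm.

Finally, we determine which behaviors occur among the $C^1$ perturbations of a given curve. An \emph{$\eps$-perturbation} of $\Gamma$ is a curve $\Phi(\Gamma)$, where $\Phi$ is a $C^1$ diffeomorphism of $\mC$ with $\|\Phi-\mathrm{id}\|_{C^1}<\eps$.

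\begin{theorem}\label{thm:C1}
Let $\Gamma\subset\mC$ be any Jordan curve and let $\eps>0$.
\begin{enumerate}[\normalfont(i)]
\item Some $\eps$-perturbation of $\Gamma$ is MP-solvable.
\item All $\eps$-perturbations of $\Gamma$ are MP-solvable if and only if $\cH^1(T_\Gamma)=0$.
\end{enumerate}
\end{theorem}

By (i), a matching pair forces no property whatever that is invariant under $C^1$ diffeomorphisms. This contains the examples of arbitrary dimension in \cite[Corollary 1.4]{LPY}, and improves the density of MP-solvable curves in the Hausdorff distance \cite[Corollary 5.1]{LPY}. Part (ii) is a converse to Theorem \ref{thm:LPY}.

The proof of Theorem \ref{thm:main} starts from the duality used by Browder and Wermer. In their setting, annihilating measures from the two sides of $\Gamma$ are mutually singular and cannot cancel. In the presence of tangents they can. We show that if they nearly cancel, and if their mass grows slowly when measured at finer and finer scales, then $\Omega$ is very close to a half-plane somewhere. This step follows the pattern of De Giorgi's regularity theory for minimal surfaces (see \cite{Maggi}): a Lipschitz approximation, followed by an improvement of flatness.

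Section \ref{sec2} collects background. In Section \ref{sec3} we derive Theorem \ref{thm:main} from a flatness estimate, which is proved in Section \ref{sec4}. Section \ref{sec5} constructs MP-solvable curves, and Section \ref{sec6} constructs curves without matching pairs. Section \ref{sec7} lists what remains open.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $D(z,r)$ for an open disk, $D_r:=D(0,r)$, and $\av_D$ for the average over $D$. Integrals over plane sets are taken with respect to area unless another measure is shown, and $\|\sigma\|$ is the total variation of a measure $\sigma$. The notation $X\lesssim Y$ means $X\le CY$. In Sections \ref{sec2}--\ref{sec4} the constant $C$ is absolute.

\subsection{Harmonic measure}
Let $\omega$ and $\omega^*$ be harmonic measures for $\Omega$ and $\Omega^*$. We need the local form of the theorem of Bishop, Carleson, Garnett and Jones; see \cite{BCGJ} and \cite[Chapter VI]{GM}.

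\begin{theorem}\label{thm:BCGJ}
If $E\subset\Gamma$ is a Borel set with $\cH^1(E\cap T_\Gamma)=0$, then $\omega$ and $\omega^*$ are mutually singular on $E$.
\end{theorem}

We also use three classical facts. By Walsh's theorem, functions analytic near $\overline\Omega$ are dense in $A(\Omega)$. By the F.~and M.~Riesz theorem, a finite measure on $\Gamma$ annihilating them is absolutely continuous with respect to $\omega$. Both statements hold for $\Omega^*$ too. Lastly, if a Jordan domain has rectifiable boundary, then a function analytic in it, continuous on its closure and zero on a boundary set of positive length vanishes identically.

\subsection{Cauchy transforms}
Let $\hat\mu:=\frac1{\pi z}*\mu$, so that $\db\hat\mu=\mu$. The next lemma is standard.

\begin{lemma}\label{lem:cauchy}
If a finite measure $\mu$ on $\Gamma$ annihilates $A(\Omega)$, then $\hat\mu=0$ almost everywhere outside $\Omega$. The same holds with $\Omega^*$ in place of $\Omega$.
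\end{lemma}

\begin{proof}
Only points $z\in\Gamma$ need attention, and almost all of them satisfy $\int|\zeta-z|^{-1}d|\mu|(\zeta)<\infty$. Let $\psi$ be a peak function at $z$ for the domain in question. Walsh's theorem gives $\int(1-\psi^n(\zeta))(\zeta-z)^{-1}d\mu(\zeta)=0$. Now let $n\to\infty$.
\end{proof}

Put $G_t(z):=(\pi t^2)^{-1}e^{-|z|^2/t^2}$ and $\mu_t:=\mu*G_t$. Since $G_s*G_t=G_{\sqrt{s^2+t^2}}$, the norm $\|\mu_t\|_1$ of a compactly supported distribution is continuous and nonincreasing in $t>0$. If $a=\hat\mu$ is locally integrable, the heat equation reads $\partial_sa_s=2s\,\partial\mu_s$. As $\|\partial\mu_s\|_1\lesssim s^{-1}\|\mu_{s/2}\|_1$, we get
\begin{equation}\label{eq:heat}
\|a-a_t\|_1\lesssim\int_0^t\|\mu_{s/2}\|_1\,ds .
\end{equation}

\section{Matching problem and annihilating measures}\label{sec3}

Let $\Gamma$ and $r_0$ be as in Theorem \ref{thm:main}, and let $K$ be the set of all $x\in\Gamma$ satisfying \eqref{eq:hyp}. Since $\alpha_\Gamma(\cdot,r)$ is continuous, $K$ is compact (possibly empty). By hypothesis, $\cH^1(T_\Gamma\setminus K)=0$.

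\begin{definition}
Let $a,b\in L^1_{\mathrm{loc}}(\mC)$, where $a$ is analytic in $\Omega$ and zero elsewhere, and $b$ is analytic in $\Omega^*$ and zero elsewhere, with $b(\infty)=0$. Put
$$
\mu:=\db a,\qquad\nu:=\db b,\qquad\sigma:=\mu-\overline\nu,\qquad M(t):=\|\mu_t\|_1 .
$$
The pair $(a,b)$ is \emph{admissible} if $\sigma$ is a finite measure, the restriction of $\mu$ to $\mC\setminus K$ is a finite measure, and $M(t)=O(\log^{50}(1/t))$ as $t\to0$.
\end{definition}

The distributions $\mu$ and $\nu$ are supported on $\Gamma$, and $a=\hat\mu$, $b=\hat\nu$. Admissible pairs form a complex vector space under $c\cdot(a,b):=(ca,\overline cb)$, and $\sigma$ depends linearly on the pair.

\begin{lemma}\label{lem:offK}
For an admissible pair, $|\mu|\le|\sigma|$ on $\mC\setminus K$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(\mC\setminus K)$. The finite measure $\db(\xi a)=\xi\mu+a\,\db\xi\,dA$ annihilates all functions analytic near $\overline\Omega$. This remains true if the second term, which lives on $\Omega$, is replaced by its balayage to $\Gamma$. The balayage is absolutely continuous with respect to $\omega$, so $\xi\mu\ll\omega$ by the F.~and M.~Riesz theorem. In the same way $\xi\nu\ll\omega^*$. By Theorem \ref{thm:BCGJ}, $\mu$ and $\overline\nu$ are mutually singular off $K$.
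\end{proof}

The heart of the paper is the following estimate, proved in Section \ref{sec4}.

\begin{proposition}\label{prop:flat}
Let $k$ exceed a suitable absolute constant and put $r=e^{-k}$. Suppose that an admissible pair satisfies
\begin{equation}\label{eq:slow}
\|\sigma\|<k^{-50}M(r),\qquad M(sr)\le\Big(1+\frac{\log(1/s)}{k}\Big)^{51}M(r)\quad(0<s\le1).
\end{equation}
Then there is a point $x\in K$ with $\alpha_\Gamma(x,k^{-5}r/2)\lesssim k^{-2}\log^{59}k$.
\end{proposition}

\begin{corollary}\label{cor:apriori}
There is $t_0>0$ such that every admissible pair satisfies
$$M(t)\le\|\sigma\|\log^{50}(1/t)\qquad(0<t\le t_0).$$
\end{corollary}

\begin{proof}
The function $M(s)/\log^{51}(1/s)$ tends to $0$ with $s$, so it attains its maximum over $(0,t]$ at some $r=e^{-k}$. Then the second condition in \eqref{eq:slow} holds. If $t_0$ is small, the conclusion of Proposition \ref{prop:flat} contradicts \eqref{eq:hyp}. Hence the first condition fails, and
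$$
\frac{M(t)}{\log^{51}(1/t)}\le\frac{M(r)}{k^{51}}\le\frac{\|\sigma\|}{k}\le\frac{\|\sigma\|}{\log(1/t)}.\qedhere
$$
\end{proof}

By duality, this estimate yields matching pairs with one pole.

\begin{proposition}\label{prop:pole}
For each $w\in\Omega$ there is $e_w\in C(\Gamma)$ such that $e_w-(z-w)^{-1}$ extends to a function in $A(\Omega)$ and $\overline{e_w}$ extends to a function in $A(\Omega^*)$.
\end{proposition}

\begin{proof}
Consider the subspace
$$\mathcal G:=\{(\sigma,a(w)):(a,b)\text{ admissible}\}\subset C(\Gamma)^*\times\mC.$$
By Corollary \ref{cor:apriori}, $\sigma=0$ implies $a=0$. So $(0,1)\notin\mathcal G$.

We claim that $\mathcal G$ is weak-$*$ closed. By the Krein--\v Smulian theorem it suffices to treat limits of bounded sequences. Take admissible pairs $(a^n,b^n)$ with $\|\sigma^n\|\le1$ and $\sigma^n\to\sigma$ weak-$*$. Corollary \ref{cor:apriori} and \eqref{eq:heat} give
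$$\|a^n-a^n_t\|_1+\|b^n-b^n_t\|_1\lesssim t\log^{50}(1/t)\qquad(t\le t_0).$$
For fixed $t$, the functions $a^n_t$ and $b^n_t$ are bounded in $C^1$. Hence a subsequence converges in $L^1_{\mathrm{loc}}$, and locally uniformly off $\Gamma$, to a pair $(a,b)$ with $\db a-\overline{\db b}=\sigma$. The uniform bounds of Lemma \ref{lem:offK} and Corollary \ref{cor:apriori} pass to the limit. So $(a,b)$ is admissible, and $a^n(w)\to a(w)$ along the subsequence. This proves the claim.

The Hahn--Banach theorem now gives $e_w\in C(\Gamma)$ with $\int e_w\,d\sigma=-\pi a(w)$ for all admissible pairs. If $\mu$ and $\nu$ are finite measures on $\Gamma$ annihilating $A(\Omega)$ and $A(\Omega^*)$ respectively, then $(\hat\mu,0)$ and $(0,\hat\nu)$ are admissible by Lemma \ref{lem:cauchy}. Therefore
$$
\int\Big(e_w(\zeta)-\frac1{\zeta-w}\Big)\,d\mu(\zeta)=0,\qquad\int\overline{e_w}\,d\nu=0 .
$$
A second application of Hahn--Banach finishes the proof.
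\end{proof}

It remains to remove the pole.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend each $e_w$ to the sphere, meromorphically in $\Omega$ and anti-analytically in $\Omega^*$. For distinct $w,w'\in\Omega$, the function
$$
f:=\big(e_w-e_w(w')\big)\big(e_{w'}-e_{w'}(w)\big)
$$
is analytic in $\Omega$, anti-analytic in $\Omega^*$ and continuous. If it is nonconstant, then $f-f(\infty)$ and its conjugate form a matching pair.

Suppose instead that it is constant for all $w,w'$. The constant is not zero, since neither factor vanishes identically in $\Omega$. Thus $e_w$ omits the value $e_w(w')$ on $\overline{\Omega^*}$. Fixing $w$ and varying $w'$, we see that $e_w(\Omega^*)$ and $e_w(\Omega)$ are disjoint.

Because of its pole, $e_w$ is not constant on $\Gamma$, so $e_w(\Omega^*)$ is open. A point $c\in e_w(\Omega^*)$ therefore lies outside $e_w(\overline\Omega)$. By the argument principle in $\Omega$, the winding number of $e_w-c$ along $\Gamma$ is $-1$. By the argument principle for $\overline{e_w-c}$ in $\Omega^*$, the same number equals the number of zeros of that function, which is positive. This is a contradiction.
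\end{proof}

\section{Proof of Proposition \ref{prop:flat}}\label{sec4}

Throughout this section $k$ is large, and we put
\begin{gather*}
L=\log k,\qquad\eps=L^{-9},\qquad\tau=L^{-2},\qquad\Lambda=L^{29}/k,\\
\delta=k^{-50},\qquad\delta_1=k^{-20},\qquad\rho_0=k^{-8},\qquad\rho_1=k^{-5},\qquad R=k^{-1}.
\end{gather*}
Replacing $(a,b)$ by $(c\,a(cz+d),\,c\,b(cz+d))$ transports $\mu,\nu,\sigma$ by a similarity, without changing masses or arguments. So we may assume $r=1$. The goal is to find $x\in K$ with $\alpha_\Gamma(x,\rho_1/2)\lesssim L\Lambda^2$.

The model to keep in mind is $a=-i1_{\{y>0\}}$ and $b=i1_{\{y<0\}}$. In that case $\mu=\nu$ is a positive multiple of length on $\mR$, and $a-b=-i$.

\subsection{A disk on which $\mu$ is almost positive}
By \eqref{eq:slow}, $M(\delta)-M(1)\lesssim(L/k)M(1)$. By \eqref{eq:slow} and \eqref{eq:heat}, the measure
$$
\mathcal N:=\big(|a-a_\delta|+|b-b_\delta|+|\sigma_\delta|\big)\,dA+|\sigma|
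$$
has mass $\lesssim\delta M(1)$. Put $G=G_{\sqrt{1-\delta^2}}$. Each of the nonnegative functions
$$
\frac kL\big(|\mu_\delta|*G-|\mu_\delta*G|\big),\qquad\big(|\mu_\delta|+|\nu_\delta|\big)*(1+|z|)^{-3},\qquad\delta^{-1}\mathcal N(D(z,5))
$$
has integral $\lesssim M(1)$, while $m(z):=\int_{D(z,1)}|\mu_\delta|$ has integral at least $M(1)>0$. So there is a point at which $m>0$ and all three functions are $\lesssim m$. Translate it to $0$, and multiply the pair by a scalar so that $m(0)=1$ and $(\mu_\delta*G)(0)\ge0$. Writing $\mu_\delta1_{D_5}=u+iv$, we obtain
\begin{equation}\label{eq:disk}
\int_{D_5}(|\mu_\delta|-u)\lesssim\frac Lk,\qquad\int\frac{|\mu_\delta|+|\nu_\delta|}{(1+|z|)^3}\lesssim1,\qquad\mathcal N(D_5)\lesssim\delta .
\end{equation}
In particular $\|v\|_1\lesssim(L/k)^{1/2}$, by Cauchy--Schwarz.

Let $h_1$ and $h_2$ be the Cauchy transforms of the parts of $\mu_\delta$ and $\nu_\delta$ outside $D_5$. Since $\nu_\delta=\overline{\mu_\delta}-\overline{\sigma_\delta}$, \eqref{eq:disk} gives
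\begin{equation}\label{eq:dec}
a=\hat u+i\hat v+h_1+e_1,\qquad b=\hat u-i\hat v+h_2+e_2,
\end{equation}
where $\|e_j\|_{L^1(D_4)}\lesssim\delta$ and $|h_j''|\lesssim1$ on $D_4$. The functions $\hat u$ and $\hat v$ are bounded in $L^{3/2}(D_4)$.

We claim that
\begin{equation}\label{eq:both}
|h_1|+|h_2|\lesssim1\ \text{ on }D_4,\qquad|\Omega\cap D_2|\gtrsim1,\qquad|\Omega^*\cap D_2|\gtrsim1 .
\end{equation}
Testing $\mu_\delta$ and $\nu_\delta$ against a bump function equal to $1$ on $D_1$ shows that $\|a\|_{L^1(D_2)}\gtrsim1$ and $\|b\|_{L^1(D_2)}\gtrsim1$. One of $a,b$, say $b$, vanishes on half of $D_2$. Then $h_2$ has bounded $L^1$ norm on that half. Being affine up to a bounded error, $h_2$ is bounded on $D_4$. So $b-e_2$ is bounded in $L^{3/2}(D_2)$, and H\"older's inequality shows that $b\ne0$ on a subset of $D_2$ of area $\gtrsim1$. On this subset $a=0$, and the same argument applies to $h_1$ and $a$. This proves \eqref{eq:both}.

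Put $Q:=a-b$ and $h:=h_1-h_2$. Then $|Q|=|a|+|b|$ and
\begin{equation}\label{eq:Q}
Q=h+2i\hat v+e_1-e_2 .
\end{equation}
Since $\|Q\|_{L^1(D_2)}\gtrsim1$ and $\|v\|_1$ is small, $\sup_{D_2}|h|\gtrsim1$.

\subsection{The function $Q$ is almost analytic}
Let $\beta$ equal $|\mu_\delta|$ on the set $D_5\cap\{|v|>\eps u\}$, and $0$ elsewhere. On that set $|\mu_\delta|-u\gtrsim\eps^2|\mu_\delta|$. Hence $\|\beta\|_1\lesssim L^{19}/k$, and on $D_5$ we have
\begin{equation}\label{eq:beta}
|v|\le\eps|\mu_\delta|+\beta,\qquad|\mu_\delta|\le2u+3\beta,\qquad u\ge-\beta .
\end{equation}
For $z\in D_3$ define
$$
I(z):=\int\frac{\beta(\zeta)}{|\zeta-z|}\,dA(\zeta),\qquad N(z):=\sup_{\delta_1\le\rho\le1/2}\frac1\rho\int_{D(z,\rho)}|\mu_\delta| .
$$
Both are finite.

\begin{lemma}\label{lem:av}
For $z\in D_3$ and $\delta_1\le\rho\le1$,
$$
N(z)\lesssim1+I(z),\qquad\av_{D(z,\rho)}|Q-h|\lesssim\eps L+I(z).
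$$
\end{lemma}

\begin{proof}
By \eqref{eq:beta} and a sum over $O(L)$ dyadic annuli,
$$
\av_{D(z,\rho)}|\hat v|\lesssim\int\frac{|v(\zeta)|}{\rho+|\zeta-z|}\,dA(\zeta)\lesssim I(z)+\eps L\,(1+N(z)).
$$
By \eqref{eq:Q}, the same bound holds for $\av_{D(z,\rho)}|Q-h|$, as $\delta/\delta_1^2\le\eps L$.

Next let $\rho\le1/2$, and let $\xi$ be a bump function equal to $1$ on $D(z,\rho)$ and supported in $D(z,2\rho)$. We have $\int\xi u=-\Re\int a_\delta\,\db\xi$ and $|a|\le|Q|$. So the second inequality in \eqref{eq:beta} gives
$$
\frac1\rho\int_{D(z,\rho)}|\mu_\delta|\lesssim\av_{D(z,2\rho)}|Q|+\frac{\delta}{\delta_1^2}+I(z)\lesssim1+I(z)+\eps LN(z).
$$
Take the supremum over $\rho$ and absorb the last term. Both assertions follow.
\end{proof}

To pass from averages to point values, put
$$
Y(z):=\av_{D(z,\delta_1)}\big(|a-a(z)|+|b-b(z)|\big).
$$
Translating the Cauchy kernel by at most $\delta_1$ changes it by $O(\delta_1L)$ in $L^1(D_{10})$. Thus \eqref{eq:dec} and \eqref{eq:both} give
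\begin{equation}\label{eq:osc}
\int_{D_3}Y\lesssim\delta_1L .
\end{equation}

\subsection{Choice of a center}
Let $c>0$ be a small absolute constant. Let $Z$ be the set of $z\in D_3$ such that $|h(z)|<c$, or $\int_{D(z,\rho)}\beta>\eps\Lambda\rho$ for some $\rho>0$. By Vitali's covering lemma, the points of the second kind are covered by disks whose radii sum to $\lesssim\|\beta\|_1/(\eps\Lambda)\lesssim1/L$. Since $|h|\lesssim1$ on $D_4$ and $\sup_{D_2}|h|\gtrsim1$, a normal families argument shows that the points of the first kind are covered by disks whose radii have as small a sum as we wish, if $c$ is small.

Let $X$ be the union of the horizontal and vertical segments that cross the square $[-2,2]^2$ and miss all these disks. It is connected and omits an arbitrarily small part of the area of the square. Consider the continuous function $z\mapsto\av_{D(z,\rho_0)}1_\Omega$. By \eqref{eq:both} and Fubini's theorem, it is bounded away from $0$ at some point of $X$, and away from $1$ at another. By connectedness, it is bounded away from both at some $z_0\in X$.

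Translate $z_0$ to $0$. Then rotate and multiply the pair by a positive constant comparable to $1$, so that $h(0)=-i$. Lemma \ref{lem:av} and \eqref{eq:osc} remain valid on $D_R$, and $\mathcal N(D_1)\lesssim\delta$. In addition,
\begin{equation}\label{eq:center}
|h+i|\lesssim\frac1k\ \text{ on }D_{3R},\qquad\int_{D_\rho}\beta\lesssim\eps\Lambda\rho\quad(\rho>0),
\end{equation}
and both $\Omega$ and its complement occupy a definite fraction of $D_{\rho_0}$.

\subsection{Approximation by a Lipschitz graph}
Call $z\in D_R$ \emph{regular} if $I(z)\le\eps$ and $Y(z)\le\eps$. Let $\mathcal B$ be the set of the remaining points of $D_R$.

\begin{lemma}\label{lem:bad}
For $\rho_0\le\rho\le R$ we have $\int_{\mathcal B\cap D_\rho}(1+|Q|)\lesssim\Lambda^2\rho^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:center}, the part of $\beta$ outside $D_{2\rho}$ contributes $O(\eps\Lambda L)<\eps/2$ to $I$ on $D_\rho$. The contribution $I'$ of the other part satisfies $\int_SI'\lesssim\eps\Lambda\rho|S|^{1/2}$ for every Borel set $S$. Hence $|\{I'>\eps/2\}|\lesssim\Lambda^2\rho^2$. By \eqref{eq:osc}, $|D_R\cap\{Y>\eps\}|\lesssim\delta_1L/\eps\le\Lambda^2\rho_0^2$. Thus $|\mathcal B\cap D_\rho|\lesssim\Lambda^2\rho^2$. Finally, $|Q|\lesssim1+I+Y$ by Lemma \ref{lem:av}, and we integrate this bound.
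\end{proof}

\begin{lemma}\label{lem:graph}
There is a $2\tau$-Lipschitz function $\phi:\mR\to\mR$ with $|\phi(0)|\le2\rho_0$ such that, almost everywhere on $D_R\setminus\mathcal B$,
\begin{equation}\label{eq:model}
a=(-i+O(\tau))\,1_{\{y>\phi(x)\}},\qquad\overline b=(-i+O(\tau))\,1_{\{y<\phi(x)\}} .
\end{equation}
Moreover, $K$ meets $D_{4\rho_0}$.
\end{lemma}

\begin{proof}
Let $z$ be regular. Lemma \ref{lem:av} and \eqref{eq:center} give $N(z)\lesssim1$ and
\begin{equation}\label{eq:reg}
|Q(z)+i|\lesssim\eps L,\qquad\av_{D(z,\rho)}|Q+i|\lesssim\eps L\quad(\delta_1\le\rho\le2R).
\end{equation}
In particular $z\notin\Gamma$. Since $Y(z)\le\eps$, the side of $\Gamma$ containing $z$ fills all of $D(z,\delta_1)$ except a fraction $O(\eps L)$.

Let $\xi\in C_c^\infty(D(z,\rho))$ be real, with $\delta_1\le\rho\le2R$. As $a=1_\Omega Q$, \eqref{eq:reg} gives
$$
\int\xi\,(u+iv)=-\int a_\delta\,\db\xi=\frac12\int_\Omega(i\xi_x-\xi_y)+O\big(\eps L\rho^2\|\nabla\xi\|_\infty\big).
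$$
By \eqref{eq:beta}, both $|v|$ and the negative part of $u$ have integral $\lesssim\eps\rho$ over $D(z,\rho)$. Therefore
\begin{equation}\label{eq:deriv}
\Big|\int_\Omega\xi_x\Big|\lesssim\eps L\rho^2\|\nabla\xi\|_\infty,\qquad\int_\Omega\xi_y\lesssim\eps L\rho^2\|\nabla\xi\|_\infty\ \text{ if }\xi\ge0 .
\end{equation}

We claim that regular points $z\in\Omega$ and $z'\in\Omega^*$ satisfy
\begin{equation}\label{eq:cone}
\Im(z'-z)<\tau|z'-z| .
\end{equation}
Suppose not. We have $|z'-z|\ge\delta_1$, since otherwise $D(z,\delta_1)$ and $D(z',\delta_1)$ would overlap in a definite fraction. Put $e=(z'-z)/|z'-z|$. Let $\Theta$ be a smooth probability density, radial about $e$ and supported in $D(e,\tau/2)$, with $\Theta\lesssim\tau^{-2}$ and $|\nabla\Theta|\lesssim\tau^{-3}$. Set
$$\Theta^\rho(\zeta):=\rho^{-2}\Theta((\zeta-z)/\rho),\qquad P(\rho):=\int_\Omega\Theta^\rho .$$
Then $P(\delta_1/2)\ge1-C\eps L\tau^{-2}$. Also $\rho\,\partial_\rho\Theta^\rho=-\operatorname{div}((\zeta-z)\Theta^\rho)$, and $\Im(\zeta-z)\ge0$ on the support of $\Theta^\rho$. So \eqref{eq:deriv} gives $\rho P'(\rho)\ge-C\eps L\tau^{-3}$ for $\delta_1/2\le\rho\le R$. Integrating,
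$$P(|z'-z|/2)\ge1-C\eps L^2\tau^{-3}=1-C/L .$$
The density $\Theta^{|z'-z|/2}$ is radial about the midpoint of $z$ and $z'$. Running the argument from $z'$ in the direction $-e$ shows that its integral over $\Omega$ is at most $C/L$. This contradiction proves \eqref{eq:cone}.

By Lemma \ref{lem:bad}, the disk $D_{\rho_0}$ contains regular points of both $\Omega$ and $\Omega^*$. Define
$$\phi(x):=\inf\{y_1+2\tau|x-x_1|:\ x_1+iy_1\in\Omega\text{ is regular}\}.$$
Regular points of $\Omega$ lie on or above the graph of $\phi$. By \eqref{eq:cone}, those of $\Omega^*$ lie on or below it. Hence $|\phi(0)|\le2\rho_0$, and \eqref{eq:model} follows from \eqref{eq:reg}.

Finally, let $\xi\in C_c^\infty(D_{4\rho_0})$ be a nonnegative bump function equal to $1$ on $D_{3\rho_0}$. By \eqref{eq:model} and Lemma \ref{lem:bad},
$$
\Re\langle\mu,\xi\rangle=-\Re\int a\,\db\xi=\frac12\int\xi(x+i\phi(x))\,dx+O\big((\tau+\Lambda^2)\rho_0\big)\gtrsim\rho_0 .
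$$
If $K$ missed $D_{4\rho_0}$, Lemma \ref{lem:offK} would give $|\langle\mu,\xi\rangle|\le\mathcal N(D_1)\lesssim\delta$, which is impossible.
\end{proof}

\subsection{Improvement of flatness}
Define
$$
E(\rho):=\min_\ell\frac1{\rho^2}\int_{-\rho}^\rho|\phi-\ell|\,dx,
$$
the minimum being over real affine functions, and let $\ell_\rho$ be a minimizer. Clearly $E\lesssim\tau$.

\begin{lemma}\label{lem:improve}
For $\rho_0\le\rho\le R$ we have $E(\rho)\lesssim V(\rho):=L\big(\Lambda^2+(\rho/R)^{1/2}\big)$.
\end{lemma}

\begin{proof}
Let $S$ be the supremum of $E/V$ over $[\rho_0,R]$, which is finite. Since $E\lesssim V$ on $[R/10,R]$, we fix $\rho\in[\rho_0,R/10]$.

Put $w(x)=\max(0,1-|x|/(2\rho))$, and let $\ell$ be an affine function minimizing $\int w|\phi-\ell|\,dx$. Comparison with the constant $\phi(0)$ shows that $\ell$ has slope $\tan\theta=O(\tau)$, and that $|\phi-\ell|\lesssim\tau(\rho+|x|)$. By duality there is a real function $s$ with $|s|\le1$, equal to the sign of $\phi-\ell$ wherever $\phi\ne\ell$, such that $\psi:=ws$ is orthogonal to all affine functions.

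We use $\psi$ to build a test function for $\sigma$. In the coordinate $\zeta=e^{-i\theta}(z-i\ell(0))$ the line $y=\ell(x)$ is the real axis. Put $\zeta^+=\Re\zeta+i|\Im\zeta|$, and define
$$
\kappa(\zeta):=\frac1{\pi i}\int_\mR\frac{\psi(t\cos\theta)}{t-\zeta-i\delta_1}\,dt\qquad(\Im\zeta\ge0).
$$
Let $\mathcal K$ be the primitive of $\kappa$ that vanishes at infinity, and $F(z):=\mathcal K(\zeta^+)$. The two vanishing moments of $\psi$ give
$$
|\kappa(\zeta^+)|\lesssim L(1+|z|/\rho)^{-3},\qquad|F(z)|\lesssim L\rho\,(1+|z|/\rho)^{-2}.
$$
The function $F$ is Lipschitz. Above the line it is analytic, with $\partial F=e^{-i\theta}\kappa(\zeta^+)$. Below the line it is anti-analytic, with $\db F=e^{i\theta}\kappa(\zeta^+)$.

Let $\xi\in C_c^\infty(D_R)$ be a bump function equal to $1$ on $D_{R/2}$. By mollification,
$$\int\xi F\,d\sigma=\int\big(\overline b\,\partial(\xi F)-a\,\db(\xi F)\big).$$
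The left side is $O(\delta L\rho)$. The terms containing $\nabla\xi$ are $O(L\rho^3/R)$, because $\int_{D_R}|Q|\lesssim R^2$. Hence
$$
e^{-i\theta}\int_{\{y>\ell\}}\xi\,\overline b\,\kappa(\zeta^+)-e^{i\theta}\int_{\{y<\ell\}}\xi\,a\,\kappa(\zeta^+)=O(L\rho^3/R).
$$
Now insert \eqref{eq:model}. By Lemma \ref{lem:bad} and a sum over dyadic annuli, the set $\mathcal B$ causes an error $O(L\Lambda^2\rho^2)$. Off $\mathcal B$, the integrands vanish outside the region between the line and the graph. With
$$
J:=\int_{-R}^R\frac{|\phi-\ell|}{(1+|x|/\rho)^3}\,dx,
$$
we obtain
\begin{equation}\label{eq:hankel}
\Big|\int_{-R}^R\int_{\ell(x)}^{\phi(x)}\xi\,\Re\kappa(\zeta^+)\,dy\,dx\Big|\lesssim\tau LJ+L\Lambda^2\rho^2+L\rho^3/R .
\end{equation}

We claim that if $d:=|\phi(x)-\ell(x)|\ge\delta_1$ and $y$ lies between $\ell(x)$ and $\phi(x)$, then
\begin{equation}\label{eq:poisson}
|\Re\kappa(\zeta^+)-\psi(x)|\lesssim\tau L\,(1+|x|/\rho)^{-3}.
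\end{equation}
Indeed, $\Re\kappa(\zeta^+)$ is the Poisson integral of $\psi(t\cos\theta)$ at a point within $2d$ of $x/\cos\theta$. The Poisson kernel at that point gives mass $\lesssim d/\eta$ to the set $\{|t-x/\cos\theta|>\eta\}$.

Suppose first that $|x|\le10\rho$. The sign $s$ is constant within a distance $\gtrsim d/\tau$ of $x$, so its variation contributes $O(\tau)$. The variation of $w$ contributes $O((d/\rho)\log(\rho/d))=O(\tau L)$, since $d\lesssim\tau\rho$. If $|x|>10\rho$, then $\psi(x)=0$, and the vanishing moments give $|\Re\kappa(\zeta^+)|\lesssim d\rho^3/|x|^4\lesssim\tau(\rho/|x|)^3$. This proves \eqref{eq:poisson}.

The values of $x$ with $d<\delta_1$ contribute only $O(L\delta_1\rho)=O(L\Lambda^2\rho^2)$. Also $\xi=1$ on the part of the region lying over the support of $\psi$. So \eqref{eq:hankel} and \eqref{eq:poisson} yield
\begin{equation}\label{eq:step}
\rho^2E(\rho)\lesssim\int w|\phi-\ell|\,dx=\int\psi\,(\phi-\ell)\,dx\lesssim\tau LJ+\rho^2V(\rho).
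\end{equation}

It remains to bound $J$. For $\rho\le\rho'\le R$ we have $E(\rho')\le SV(\rho)(\rho'/\rho)^{1/2}$. Comparing $\ell$ with $\ell_{2\rho}$, and then the minimizers at consecutive dyadic scales, we get
$$\int_{-\rho'}^{\rho'}|\phi-\ell|\,dx\lesssim SV(\rho)\,\rho^2(\rho'/\rho)^{5/2}.$$
Summing over dyadic $\rho'$ gives $J\lesssim SV(\rho)\rho^2$. Now \eqref{eq:step} shows that $S\lesssim1+\tau LS$. Since $\tau L=1/L$, we conclude that $S\lesssim1$.
\end{proof}

We can now finish the proof of Proposition \ref{prop:flat}. For $\rho_0\le\rho\le\rho_1$ we have $(\rho/R)^{1/2}\le k^{-2}$, so $E(\rho)\lesssim L\Lambda^2$. The lines $\ell_\rho$ have slope $O(\tau)$, and $|\ell_{\rho_0}(0)|\lesssim\rho_0$. Comparing consecutive dyadic scales again,
$$|\ell_{\rho_1}(0)|\lesssim\rho_0+L\Lambda^2\rho_1\lesssim L\Lambda^2\rho_1 .$$
Take $x_0\in K\cap D_{4\rho_0}$. Let $H$ be the half-plane above the line through $x_0$ parallel to the graph of $\ell_{\rho_1}$. The two lines are within $O(L\Lambda^2\rho_1)$ of each other. By Lemmas \ref{lem:bad} and \ref{lem:graph},
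$$
|(\Omega\,\triangle\,H)\cap D(x_0,\rho_1/2)|\lesssim|\mathcal B\cap D_{\rho_1}|+\rho_1^2E(\rho_1)+L\Lambda^2\rho_1^2\lesssim L\Lambda^2\rho_1^2 .
$$
As $L\Lambda^2=k^{-2}\log^{59}k$, the proposition follows.\qed

\section{MP-solvable curves in every $C^1$ class}\label{sec5}

We first justify the claim about the curve \eqref{eq:weier}.

\begin{example}\label{ex:weier}
Let $W_m(x):=\sum_{n\ge m}n^{-3/2}2^{-n}\cos(2^nx)$, a $C^1$ function. Take $\psi_0\in C_c^\infty(\mR)$ with integral $1$, and let $\psi$ be the second derivative of $T^{-1}e^{-it}\psi_0(t/T)$. For $j\ge m$ and any affine $\ell$, expand
$$\int(W_m-\ell)(x_0+2^{-j}t)\,\psi(t)\,dt .$$
The function $\ell$ contributes nothing, and the frequency $2^j$ contributes a term of modulus $\frac12j^{-3/2}2^{-j}$. Relative to this term, each other frequency $\pm2^n$ contributes $O(T^{-3}(1+|n-j|)^{3/2}2^{-|n-j|})$. For a fixed large $T$, the integral therefore has modulus at least $\frac14j^{-3/2}2^{-j}$. It follows that the graph of $W_m$ satisfies
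\begin{equation}\label{eq:32}
\alpha(x,r)\gtrsim\log^{-3/2}(1/r)
\end{equation}
for small $r$, uniformly in $x$.

A smooth diffeomorphism is affine up to $O(r^2)$ on a disk of radius $r$, so it preserves \eqref{eq:32} locally uniformly. Hence Theorem \ref{thm:main} applies to the curve \eqref{eq:weier} and to all its smooth images.
\end{example}

For a general curve we add bumps wherever the curve is too flat.

\begin{proof}[Proof of Theorem \ref{thm:C1}\,{\normalfont(i)}]
Fix $\xi\in C_c^\infty(D_{1/2})$ with $0\le\xi\le1$ and $\xi(0)=1$, and let $\Psi_t(z)=z+it\xi(z)$. For small $t>0$, this diffeomorphism maps the upper half-plane onto $\{y>t\xi(x)\}$. Within $D_1$, that set differs from \emph{every} half-plane by area at least $c_0t$, where $c_0\in(0,1)$ is a constant. Indeed, for $\zeta$ in a rectangle of area $\gtrsim t$, it contains $\zeta\pm3/4$ but not $\zeta$, and half-planes are convex.

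Put $A=3/c_0$, $B=48A$, $r_j=B^{-j}$ and $\eta_j=j^{-3/2}$. Start with $\Omega_{j_0}=\Omega$ for a large $j_0$. Given $\Omega_j$, call a point $z$ \emph{flat} if some half-plane $H_z$ with $z\in\partial H_z$ satisfies
$$|(\Omega_j\,\triangle\,H_z)\cap D(z,r_j)|\le\eta_jr_j^2 .$$
Choose a maximal $2r_j$-separated set of flat points. In the disk $D(z,r_j)$ about each chosen point, let $\Phi_j$ be $\Psi_{A\eta_j}$ conjugated by the similarity that takes $D_1$ to $D(z,r_j)$ and the upper half-plane to $H_z$. Elsewhere let $\Phi_j$ be the identity. Put $\Omega_{j+1}=\Phi_j(\Omega_j)$.

The Jacobian of $\Phi_j$ is at most $2$. So in each chosen disk, $\Omega_{j+1}$ differs from every half-plane by area at least $(c_0A-2)\eta_jr_j^2=\eta_jr_j^2$. If $x$ is not within $2r_j$ of a chosen point, then $x$ is not flat and $\Phi_j$ is the identity on $D(x,r_j)$. Consequently, for every $x$ and every half-plane $H$ with $x\in\partial H$,
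$$
|(\Omega_{j+1}\,\triangle\,H)\cap D(x,3r_j)|\ge\eta_jr_j^2 .
$$

Since $\|\Phi_j-\mathrm{id}\|_{C^1}\lesssim\eta_j$ and $\sum\eta_j<\infty$, the compositions $\Phi_j\circ\dots\circ\Phi_{j_0}$ converge in $C^1$ to a diffeomorphism $\Phi$. If $j_0$ is large, $\|\Phi-\mathrm{id}\|_{C^1}<\eps$. The composition of the maps after $\Phi_j$ distorts area by a factor at most $2$ and moves points by at most $2A\eta_jr_j/B$. Thus it alters $H$ within $D(x,3r_j)$ by area at most $\eta_jr_j^2/2$, and
$$|(\Phi(\Omega)\,\triangle\,H)\cap D(x,4r_j)|\ge\eta_jr_j^2/4 .$$
So $\Phi(\Gamma)$ satisfies \eqref{eq:32} uniformly at all its points, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Curves without matching pairs}\label{sec6}

The arguments of this section develop the reflection argument of \cite[Theorem 1.6]{LPY}, which treats a curve lying in a half-plane and meeting its boundary in a segment. For a matching pair $(f,g)$ we write $g^*(z):=\overline{g(\overline z)}$.

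\subsection{Proof of Theorem \ref{thm:C1}\,(ii)}
A $C^1$ diffeomorphism preserves tangent points and $\cH^1$-null sets. So one implication is Theorem \ref{thm:LPY}.

Suppose that $\cH^1(T_\Gamma)>0$, and let $\eta>0$ be small. At a tangent point there are two opposite truncated cones of opening arbitrarily close to $\pi$, one in $\Omega$ and one in $\Omega^*$. By countable subadditivity, after a rotation there is a compact set $E_0\subset\Gamma$ of positive length such that, at each of its points, the upward cone of slope $\eta$ and of a fixed radius lies in $\Omega$, and the downward cone lies in $\Omega^*$. We may take the diameter of $E_0$ much smaller than this radius, and $0\in E_0$.

Then $E_0$ lies on an $\eta$-Lipschitz graph. By the theorems of Lusin and Whitney, it meets the graph of some $\phi$ with $\|\phi\|_{C^1}\lesssim\eta$ in a set of positive length. Apply the small shear $z\mapsto z-i\phi(x)$ and rescale. We are reduced to the case of a compact set $E\subset[-1,1]\cap\Gamma$ of positive length such that, for each $x\in E$, the cone
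$$x+\{z:|z|<10,\ \Im z>|\Re z|/2\}$$
lies in $\Omega$ and its reflection in $\mR$ lies in $\Omega^*$.

Choose disjoint compact sets $E_1,E_2\subset E$ of positive length, and $\xi\in C_c^\infty(\mR)$ equal to $0$ on $E_1$ and to $1$ on $E_2$. Put
$$
\Phi_t(z)=z+it\,\xi(x)(x^2+4),\qquad\Psi_t(z)=z+it(z^2+4),
$$
and $U_j=\{x+iy:\dist(x,E_j)<y<4\}$. Each $U_j$ is a Jordan domain with rectifiable boundary, and contains $2i$. The maps $\Phi_t^{-1}$ and $\Phi_t^{-1}\circ\Psi_t$ fix the points of $E_1$ and $E_2$ respectively, and tend to the identity in $C^1_{\mathrm{loc}}$ as $t\to0$. So for small $t>0$, the first sends $U_1$ into $\Omega$ and the reflection of $U_1$ into $\Omega^*$. The second does the same for $U_2$.

Suppose that $(f,g)$ is a matching pair for $\Phi_t(\Gamma)$. Boundary uniqueness on $E_1$ and $E_2$ gives
$$
f=g^*\ \text{ on }U_1,\qquad f(\Psi_t(z))=\overline{g(\Psi_t(\overline z))}=g^*(\Psi_{-t}(z))\ \text{ on }U_2 .
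$$
Both $\Psi_t$ and $\Psi_{-t}$ fix $2i$, so $f\circ\Psi_t=f\circ\Psi_{-t}$ near $2i$. If $f-f(2i)$ vanishes to order $m$ at $2i$, comparing leading coefficients gives $(1-4t)^m=(1+4t)^m$. This is false. Hence $\Phi_t(\Gamma)$ is not MP-solvable.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The von Koch arc on a segment has no tangent points, and lies in the isosceles triangle with that base and base angles $\pi/6$. Both curves are obtained from a square standing on $\mR$, by replacing its left, top and right sides with outward von Koch arcs and modifying its bottom side. The new bottom side will contain an upward von Koch arc $\gamma$ on a real interval.

In both cases it is enough to show that a matching pair must satisfy $f=g^*$ on $\gamma$. Indeed, this says that $g(z)=g(\overline z)$ on $\gamma$. The same is trivially true on $\mR$. Let $\Delta$ be a component of the region between $\gamma$ and its base. Both $\Delta$ and its reflection lie in $\Omega^*$, so $g(z)=g(\overline z)$ in $\Delta$ by the maximum principle. Then $g$ is both analytic and anti-analytic in $\Delta$, hence constant.

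\begin{proof}[Construction of $\Gamma_1$]
Form a Cantor set $E\subset[0,1]$ by removing, at step $j\ge1$, the open middle fraction $\eta_j=(j+3)^{-1}\log^{-3/2}(j+3)$ of each remaining interval. Since $\sum\eta_j<\infty$, the set $E$ has positive length, and the intervals of step $j$ have length comparable to $2^{-j}$. In the bottom side of $[0,1]^2$, replace every gap of $E$ by an upward von Koch arc. Then $T_{\Gamma_1}\subset E$.

Rescale a gap to $[0,1]$. The point $(\frac12,\frac15)$ then lies under the von Koch arc, while $(\frac15,\frac15)$ and $(\frac45,\frac15)$ lie above it. The same holds for small common translates of the three points. By convexity, $\Omega$ differs from every half-plane by area $\gtrsim l^2$ in the square over a gap of length $l$. For $x\in E$ and small $r$, the disk $D(x,r)$ contains such a square with $l\gtrsim\eta_jr$ and $j$ comparable to $\log(1/r)$. This gives the bound in (i).

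The domain $\Omega$ lies in the upper half-plane, where $g^*$ is analytic, and contains $\{0<x<1,\ \dist(x,E)<y<1\}$. A matching pair has $f=g^*$ on $E$. By boundary uniqueness, $f=g^*$ on $\overline\Omega$, and in particular on each von Koch arc.
\end{proof}

\begin{proof}[Construction of $\Gamma_2$]
Use the square $[-1,1]\times[0,2]$. Replace $[-1,0]$ by the upward von Koch arc $\gamma$. Replace $[0,1]$ by the graph of $\sum_{n\ge1}\xi_nW_{m_n}$, where $\xi_n\ge0$ is smooth and positive exactly on $I_n=(2^{-n},2^{1-n})$. The integers $m_n$ will be so large that each term is $\frac1{10}$-Lipschitz. Over $I_n$, the graph is the image of the graph of $W_{m_n}$ under $(x,y)\mapsto(x,\xi_n(x)y)$. So (ii) follows from Example \ref{ex:weier}.

Let $U$ be the part of the open square lying above $\gamma$ and above the line $y=x/10$. This domain does not depend on the $m_n$, and both $f$ and $g^*$ are analytic in it. Let $\mathcal R_n$ be the rectangle $\{|y|<2^{-n}\}$ over the middle half of $I_n$, and fix a closed disk $B_n\subset\mathcal R_n\cap U$. Choose $\eps_n>0$ so that any analytic function on $U$ that is bounded by $2$, and by $\eps_n$ on $B_n$, is bounded by $1/n$ on $B_1$.

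It suffices to show that if $m=m_n$ is large, then every matching pair with $|f|\le1$ satisfies $|f-g^*|\le\eps_n$ on $B_n$. For then $f=g^*$ on $B_1$, hence on $U$, and hence on $\gamma$.

Below, constants may depend on $n$ but not on the $m_j$. Let $v_j(x)=\xi_n(x)\cos(2^jx)$, let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and put
$$
\Phi(z)=z+i\sum_{j\ge m}j^{-3/2}2^{-j}\chi(2^jy)\big(v_j(x)+iyv_j'(x)\big).
$$
This map sends $I_n$ onto the graph, and satisfies
$$
\|\Phi-\mathrm{id}\|_{C^1}\lesssim m^{-1/2},\qquad|\db\Phi|\lesssim\sum_{j\ge m}j^{-3/2}\,2^j|y|\,1_{\{|y|<2^{-j}\}} .
$$
For large $m$ it sends the upper and lower halves of $\mathcal R_n$ into $\Omega$ and $\Omega^*$, with $\dist(\Phi(z),\Gamma_2)\gtrsim|y|$.

Define $F(z)=f(\Phi(z))-\overline{g(\Phi(\overline z))}$ on the upper half of $\mathcal R_n$, and $F=0$ on the rest. Then $F$ is continuous and $|F|\le2$. Cauchy's estimates for $f'$ and $g'$ give $\|\db F\|_{L^1(\mathcal R_n)}\lesssim m^{-1/2}$. Subtracting the Cauchy transform of $\db F$ leaves an analytic function that is bounded in $L^1(\mathcal R_n)$ and is $O(m^{-1/2})$ in $L^1$ on the lower half. By normal families, $F\to0$ in $L^1_{\mathrm{loc}}(\mathcal R_n)$ as $m\to\infty$, uniformly in $(f,g)$. Near $B_n$ we have $F=f-g^*$ for large $m$. This function is analytic, so the convergence is uniform on $B_n$, as required.
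\end{proof}

\section{Conclusion and open problems}\label{sec7}

Theorems \ref{thm:main} and \ref{thm:sharp} show that a uniform bound $\alpha_\Gamma(x,r)\ge c\log^{-p}(1/r)$ at tangent points implies MP-solvability when $p<2$, and does not when $p>2$. We made no attempt to optimize the power $60$, and the borderline case is not settled here.

\begin{question}
What is the critical power of $\log\log(1/r)$ in \eqref{eq:hyp}? In particular, is there a curve without matching pairs that satisfies $\alpha_\Gamma(x,r)\ge c\log^{-2}(1/r)$ uniformly at its tangent points?
\end{question}

Theorem \ref{thm:C1} identifies the curves all of whose $C^1$ images are MP-solvable. By Example \ref{ex:weier}, the corresponding class for smooth diffeomorphisms is strictly larger.

\begin{question}
Which Jordan curves remain MP-solvable under every $C^\infty$ diffeomorphism of the plane? How smooth can such a curve be?
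\end{question}

\end{document}
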